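\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ \ }
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\oM}{\overline{M}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[The derived category of the moduli of marked cubic surfaces]
{The derived category of the moduli space of\\ marked cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Naruki's compactification of the moduli space of marked cubic
surfaces has a full exceptional collection which is permuted by the Weyl group
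$W(E_6)$. It consists of the structure sheaf, the logarithmic tangent and
cotangent bundles, one sheaf for each of the $27$ lines, the $36$ double sixes
and the $45$ tritangent planes, and four sheaves for each of the $40$ cusps.
Hence the Grothendieck group is a permutation lattice, and the corresponding
moduli stack of unmarked cubic surfaces also has a full exceptional collection.
\end{abstract}

\maketitle

To mark a smooth cubic surface is to label its $27$ lines in a way which
respects their incidences. The Weyl group $W(E_6)$ changes the labels and so
acts on the moduli space $\cM^m$ of marked cubic surfaces. Naruki \cite{N} found
an equivariant compactification of $\cM^m$, the cross ratio variety $\cC$. It is
a smooth projective fourfold whose boundary has normal crossings.

Hacking, Keel and Tevelev \cite{HKT} showed that $\cC$ is related to the root
system $E_6$ in the same way as the space $\oM_{0,n}$ of stable rational curves
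is related to $D_n$. For $\oM_{0,n}$, a conjecture of Manin and Orlov predicted
a full exceptional collection which is permuted by the symmetric group. This was
proved by Castravet and Tevelev \cite{CT1}, \cite{CT2}, who pass through
equivariant contractions of $\oM_{0,n}$ to spaces of weighted curves.

For $\cC$, the Chow groups were computed by Colombo and van Geemen in
\cite{CvG1} from Naruki's construction, and they recovered part of the answer in
\cite{CvG2} from a family of cubic surfaces attached to $D_5$. Each of these
models singles out a tritangent plane or a line and shows only a subgroup of
$W(E_6)$. As far as we know, there has been no description of the derived
category of $\cC$ which is compatible with the whole group.

In this paper we give one: we prove the $E_6$ analogue of the theorem of
Castravet and Tevelev (Theorem \ref{main}). The collection has
$$
271\;=\;3+27+36+45+4\cdot 40
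$$
members, all of them sheaves. Three are invariant: the structure sheaf and the
logarithmic tangent and cotangent bundles. Each line gives a bundle of rank two,
each tritangent plane a line bundle, and each double six the structure sheaf of
a boundary divisor. The other sheaves are supported on the $40$ cusp divisors.

Using pull-backs along forgetful maps together with sheaves on the boundary is
an idea from \cite{CT1}. The new ingredient is the birational morphism
$\cC\to\oM_{0,5}\times\oM_{0,5}$ defined by two skew lines. We determine the
cokernel of its logarithmic differential, and this gives the vanishing theorems
that we need. The length of the collection does not prove that it is full,
because even rational surfaces can have phantom subcategories \cite{Kr}.
Instead we show that, modulo the collection, a sum of four conjugate sheaves is
isomorphic to a sum of five of them. This forces the orthogonal complement to
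vanish.

It follows that $K_0(\cC)$ has a basis which is permuted by $W(E_6)$. We also
get full exceptional collections on the stack $[\cC/\Gamma]$ for every subgroup
$\Gamma\subset W(E_6)$, on the compactification of $\cM^m$ by stable pairs, and
on the twisted forms of $\cC$ which classify cubic surfaces with a given Galois
action on the lines.

\section{The cross ratio variety}

\subsection{}
This section collects the geometry that we use. We work over $\CC$ and write
$W=W(E_6)$. A sheaf is acyclic if all its cohomology vanishes. An object $E$ of
the bounded derived category $D^b(X)$ of a smooth projective variety is
exceptional if $\RHom(E,E)=\CC$. A sequence $E_1,\ldots,E_n$ of exceptional
objects is an exceptional collection if $\RHom(E_j,E_i)=0$ for $j>i$. It is full
if it generates $D^b(X)$ or, equivalently, if no $N\neq0$ satisfies
$\RHom(N,E_i)=0$ for all $i$. We identify a sheaf on a closed subvariety with
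its direct image, and a line bundle with its divisor class.

\subsection{Lines and roots}\label{roots}
For the lines, tritangent planes and roots in the Picard group of a cubic
surface, see \cite{CvG2}, section 1. Roots are taken up to sign.

The roots perpendicular to a line $\ell$ form a system
$\ell^\perp=\{x_i\pm x_j\}$ of type $D_5$. We call the ten sets
$\{x_i-x_j,x_i+x_j\}$ the \emph{pairs} of $\ell$. As $W$ is transitive on sets
of two perpendicular roots, each such set is a pair of some line. A tritangent
which does not contain $\ell$ contains two lines skew to $\ell$.

The roots perpendicular to a root $\alpha$ form a system
$\{\epsilon_i-\epsilon_j\}_{1\leq i<j\leq6}$ of type $A_5$. The lines which are
not perpendicular to $\alpha$ form a double six $\ell_1,\ldots,\ell'_6$ with
$\ell_k-\ell_k'=\alpha$. The root $\epsilon_i-\epsilon_j$ is perpendicular to
$\ell_k$ and $\ell'_k$ exactly when $k\neq i,j$. We say that $\ell_k$ and
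$\ell_k'$ have \emph{label} $k$. Any two skew lines arise in this way.

There are $40$ subsystems $s$ of type $A_2^3$. Each of the $120$ subsystems of
type $A_2$ is a factor of exactly one of them.

\subsection{The surface $\oM_{0,5}$}\label{Y}
Let $Y=\oM_{0,5}$, with boundary curves $e_{ij}$, and let
$F=\Omega^1_Y(\log\sum e_{ij})$. As $\sum e_{ij}=-2K_Y$, we have
$2c_1(F)=\sum e_{ij}$. Let $q_i:Y\to\oM_{0,4}\cong\PP^1$ forget the $i$-th
point. Its logarithmic differential gives an exact sequence
\begin{equation}\label{eqF}
0\longrightarrow A_i\longrightarrow F\longrightarrow L_i\longrightarrow0,
\qquad A_i=q_i^*\Omega^1_{\PP^1}(\log\{0,1,\infty\})\cong q_i^*\cO(1).
\end{equation}
The relative log canonical bundle $L_i$ is the pull-back of $\cO(1)$ under the
map $Y\to\PP^2$ which contracts the four curves $e_{ij}$, $j\neq i$. One has
$$
A_i=2L_i-\sum_{j\neq i}e_{ij},\qquad A_j=L_i-e_{ij}\quad(j\neq i),\qquad
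A_i+L_i=-K_Y .
$$
The next lemma is known (\cite{KN}, \cite{CT1}).

\subsection{Lemma}\label{lemY}
The sequence $\cO,A_1,\ldots,A_5,F$ is a full exceptional collection on $Y$,
and the $A_i$ are mutually orthogonal. In particular, an object $M$ with
$\RHom(M,\cO)=0$ lies in the subcategory generated by the $A_i$ and $F$.

\ts
For $i\neq j$ the line bundles $-A_i$, $-L_i$, $A_j-A_i=L_i-L_j$ and
$A_j-L_i=-e_{ij}$ are acyclic, and $H^*(L_i-A_j)=\CC$. With (\ref{eqF}) this
gives the orthogonality, and also $\RHom(F,F)=\RHom(F,L_i)=\CC$. The subcategory
generated by the collection contains $\cO$ and $L_1$, the four sheaves
$L_1/A_j=\cO_{e_{1j}}$, and $L_1^{\otimes2}$, which is an extension of
$\oplus\cO_{e_{1j}}$ by $A_1$. These generate $D^b(Y)$ by the blow-up formula
\cite{O}.
\qed

\subsection{The threefold $\oM_{0,6}$}\label{M06}
The boundary of $\oM_{0,6}$ consists of $15$ surfaces $\Delta_{ij}\cong Y$ and
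$10$ disjoint quadrics $E_{ijk}=E_{lmn}$, where
$\{i,\ldots,n\}=\{1,\ldots,6\}$. Let $p_k:\oM_{0,6}\to Y$ forget the $k$-th
point, and let $A_{ik}=p_k^*A_i$. Then
$$
p_k^*e_{ij}=\Delta_{ij}+E_{ijk}.
$$
Let $\psi_k$ be the relative log canonical class of $p_k$. By Kapranov
\cite{Ka}, it defines a map to $\PP^3$ which blows up five points and then the
ten lines joining them. The exceptional divisors are the $\Delta_{kj}$ and the
$E_{kij}$. For $j\neq k$ the map $p_j$ is the projection from the $j$-th point,
so $p_j^*L_k=\psi_k-\Delta_{kj}$.

Let $H$ be the hyperplane class of the Segre cubic, which is obtained by
contracting the ten quadrics. In Kapranov's model one finds
\begin{equation}\label{eqH}
H\;=\;2\psi_k-\sum_{j\neq k}\Delta_{kj}
\;=\;A_{ij}+\Delta_{ij}+\sum_{l\neq i,j}E_{ijl}.
\end{equation}
The surface $\Delta_{ij}$ is a plane blown up in four points, with exceptional
curves $\Delta_{ij}\cap E_{ijl}$. Both $H$ and $-\Delta_{ij}$ restrict to the
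class of a line on it.

The fibres of $p_k$ are trees of rational curves. So if $L$ is nef and has
degree one on these fibres, then $Rp_{k*}L^{-1}=0$. This applies to $H$, to
$\psi_j$, and to $p_j^*A_i$ and $p_j^*L_i$, for distinct $i,j,k$. By
(\ref{eqF}) we get
\begin{equation}\label{eqvan}
Rp_{k*}\cO(-H)=Rp_{k*}\cO(-\psi_j)=Rp_{k*}\,p_j^*F^\vee=0\qquad(j\neq k).
\end{equation}

\subsection{The boundary of $\cC$}\label{boundary}
The following facts are proved in \cite{N} and \cite{HKT}, and are summarised in
\cite{S1}, section 2. The affine variety $\cM^m$ is the complement in $\cC$ of a
simple normal crossings divisor $\hat B+\hat C$. Here $\hat B$ is the sum of
$36$ boundary divisors $B_\alpha\cong\oM_{0,6}$, one for each root, and $\hat C$
is the sum of $40$ disjoint cusp divisors $C_s\cong(\PP^1)^3$, one for each
subsystem of type $A_2^3$.

Two divisors $B_\alpha,B_\beta$ meet iff $\alpha\perp\beta$, and $B_\alpha$
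meets $C_s$ iff $\alpha\in s$. On $B_\alpha$, the divisor
$B_{\epsilon_i-\epsilon_j}$ cuts out $\Delta_{ij}$ and the cusp divisors cut out
the $E_{ijk}$. The factors of $C_s$ correspond to the factors of $s$. The three
roots in a factor cut out the fibres over $0,1,\infty$ of the projection to the
corresponding $\PP^1$.

The canonical class is (\cite{CvG1}, Theorem 2.4):
\begin{equation}\label{eqK}
K_\cC=(-\hat B+\hat C)/4.
\end{equation}

\subsection{Blowing down a line}\label{blowdown}
Contracting a line $\ell$ gives a marked del Pezzo surface of degree four, and
these are parametrized by $M_{0,5}$. The resulting map extends to a flat
morphism with reduced fibres
$$
\pi_\ell:\cC\longrightarrow Y,
$$
see \cite{HKT}, Theorems 1.2 and 10.19, and the appendix of \cite{S1}. The
curves $e_{ij}$ correspond to the pairs of $\ell$. If $e$ corresponds to
$\{\alpha,\beta\}$, then
\begin{equation}\label{eqfibre}
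\pi_\ell^*e=B_\alpha+B_\beta+\sum_{s\ni\alpha,\beta}C_s .
\end{equation}
There are four cusp divisors in this sum. In each of these $s$, the factor which
contains neither $\alpha$ nor $\beta$ lies in $\ell^\perp$. Every cusp divisor
occurs for exactly one $e$.

The five maps $q_i\circ\pi_\ell$ are the cross ratios of the five tritangents
$t$ which contain $\ell$. Up to the symmetries of $\oM_{0,4}$, such a map
depends only on $t$ (cf.\ \cite{CvG2}, 3.2).

If we fix four of the six points in $\PP^2$ which define a marked cubic, then
$\cM^m$ becomes an open subset of $\PP^2\times\PP^2$. The two projections are
the maps $\pi_\ell$ for the last two exceptional curves. Hence $\pi_\ell$ is
smooth on $\cM^m$, and $(\pi_\ell,\pi_{\ell'}):\cC\to Y\times Y$ is birational
whenever $\ell,\ell'$ are skew. As both varieties are smooth, the projection and
K\"unneth formulas give
\begin{equation}\label{eqskew}
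R\pi_{\ell*}\,\pi_{\ell'}^*M=R\Gamma(Y,M)\otimes\cO_Y
\qquad(\ell,\ell'\text{ skew},\ M\in D^b(Y)).
\end{equation}
In particular $R\pi_{\ell*}\cO=\cO$, so $\pi_\ell^*$ is fully faithful.

\subsection{Lemma}\label{restrict}
Up to renumbering the marked points of $Y$, the map $\pi_\ell$ restricts to the
boundary as follows.
\begin{enumerate}
\item If $\ell$ is in the double six of $\alpha$ and has label $k$, it is $p_k$
on $B_\alpha$.
\item If $\{\alpha,\epsilon_i-\epsilon_j\}$ is a pair of $\ell$, with curve
$e\cong\oM_{0,4}$, then $B_\alpha\to e$ forgets the points $i$ and $j$.
\item On $C_s$ it is the projection to the factor which lies in $\ell^\perp$,
followed by an isomorphism of three-pointed lines onto a boundary curve $e$.
\end{enumerate}
The normal bundle of $B_\alpha$ is $\cO(-H)$ and that of $C_s$ is
$\cO(-1,-1,-1)$.

\ts
A dominant map from a smooth projective variety to $Y$ or to $\oM_{0,4}$ is
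determined by the pull-backs of the boundary divisors, since these determine the
cross ratios. The same holds for any map whose image meets the interior. So it
suffices to restrict (\ref{eqfibre}).

In the first case the roots $\epsilon_i-\epsilon_j$ with $i,j\neq k$ form an
$A_4$ in $\ell^\perp$, and we may assume that they are the $x_i-x_j$. The root
$x_i+x_j$ spans an $A_2$ with $\alpha$. Thus only one cusp divisor in
$\pi_\ell^*e_{ij}$ meets $B_\alpha$. One of its factors is perpendicular to
$\alpha$, to $\ell$ and to $\epsilon_i-\epsilon_j$, so it cuts out $E_{ijk}$.
Hence $\pi_\ell^*e_{ij}$ restricts to $\Delta_{ij}+E_{ijk}=p_k^*e_{ij}$.

In the second case, the three curves which meet $e$ pull back to the divisors
$\Delta_{kl}+\Delta_{mn}+E_{ikl}+E_{jkl}$ on $B_\alpha$. These are the singular
fibres of the forgetful map. In the third case they pull back to the three
fibres defined by the roots of the factor in $\ell^\perp$.

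Finally $e^2=-1$, so $\pi_\ell^*e$ restricts to $-A_{ij}$ on $B_\alpha$ in the
second case, and to the pull-back of $\cO_{\PP^1}(-1)$ on $C_s$ in the third.
The normal bundles now follow from (\ref{eqfibre}) and (\ref{eqH}).
\qed

\section{Logarithmic forms}

\subsection{}
We introduce the vector bundles of the collection. Then we compare the
logarithmic forms on $\cC$ with those which come from two skew lines.

\subsection{The bundles}\label{bundles}
Let
$$
\Omega:=\Omega^1_\cC(\log(\hat B+\hat C)),\qquad \cT:=\Omega^\vee,\qquad
F_\ell:=\pi_\ell^*F,\qquad A_t:=\pi_\ell^*A_i,
$$
where $t$ is the $i$-th tritangent containing $\ell$. The line bundle $A_t$
depends only on $t$.

On a component $Z$ of $\hat B+\hat C$ there is the residue sequence
$$
0\longrightarrow\Omega^1_Z(\log)\longrightarrow\Omega|_Z
\longrightarrow\cO_Z\longrightarrow0 .
$$
Thus, for any $k$, the bundle $\Omega|_{B_\alpha}$ has a filtration with
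quotients
\begin{equation}\label{eqOB}
p_k^*F,\qquad\cO(\psi_k),\qquad\cO .
\end{equation}
On a cusp divisor the sequence splits, and
\begin{equation}\label{eqOC}
\Omega|_{C_s}\cong\cO(1,0,0)\oplus\cO(0,1,0)\oplus\cO(0,0,1)\oplus\cO.
\end{equation}

Pulling back forms makes $F_\ell$ a subbundle of $\Omega$. On $\cM^m$ this holds
because $\pi_\ell$ is smooth. On a divisor as in \ref{restrict}(1) it is the
inclusion $p_k^*F\subset\Omega^1_Z(\log)$. If $Z$ maps to a boundary curve $e$,
the residue sequence of $F|_e$ maps to that of $\Omega|_Z$. This map is
injective on each fibre of the left term by Lemma \ref{restrict}, and it is an
isomorphism on the right term by (\ref{eqfibre}).

\subsection{Two skew lines}\label{skew}
Fix skew lines $\ell,\ell'$. Put $\alpha=\ell-\ell'$ and $B=B_\alpha$, and give
the two lines the label $6$. Then $\pi_\ell$ and $\pi_{\ell'}$ both restrict to
$p_6$ on $B$.

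For $1\leq i\leq5$ let $B_i$ be the divisor of the root
$\epsilon_i-\epsilon_6$. These five divisors are disjoint, and each dominates
$Y$ under both maps. For $1\leq i<j\leq5$ let $C_{ij}$ be the cusp divisor which
cuts out $E_{ij6}$ on $B$. Both maps project $C_{ij}$ to the same factor, which
they identify with $e_{ij}$. We take this as the first factor of $C_{ij}$, and
the factor containing $\alpha$ as the second. So $\cO(B)$ restricts to
$\cO(0,1,0)$.

Let $\Omega_\ell=\Omega/F_\ell$, a bundle of rank two, and let
$\cT_\ell\subset\cT$ be its dual. The residue along $B_i$ is zero on $F_\ell$,
so we can define a vector bundle
$$
\Omega':=\ker\Big(\Omega_\ell\longrightarrow\bigoplus_{i=1}^5\cO_{B_i}\Big).
$$
Dual to the inclusion
$\cO(1,0,0)=\pi_{\ell'}^*\Omega^1_{e_{ij}}(\log)\subset F_{\ell'}|_{C_{ij}}$
there is a surjection
$$
r_{ij}:F_{\ell'}^\vee\longrightarrow\cO_{C_{ij}}(-1,0,0).
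$$

\subsection{Proposition}\label{key}
The map $F_{\ell'}\to\Omega_\ell$ factors through inclusions
\begin{equation}\label{filt1}
F_{\ell'}\subset F_{\ell'}(B)\subset\Omega'\subset\Omega_\ell
\end{equation}
whose successive quotients are
$$
p_6^*F(-H)\ \text{ on }B,\qquad
\bigoplus_{i<j}\cO_{C_{ij}}(0,0,-1),\qquad\bigoplus_i\cO_{B_i}.
$$
The successive quotients of the dual inclusions
\begin{equation}\label{filt2}
\cT_\ell\subset\Omega'^\vee\subset F_{\ell'}^\vee(-B)\subset F_{\ell'}^\vee
\end{equation}
are
$$
\bigoplus_i\cO_{B_i}(-H),\qquad
\bigoplus_{i<j}\cO_{C_{ij}}(-1,-1,0),\qquad p_6^*F^\vee\ \text{ on }B,
$$
and the middle quotient map is the sum of the $r_{ij}$, twisted by $\cO(-B)$.

\ts
The residue along $B_i$ is zero on $F_{\ell'}$, so this bundle maps to
$\Omega'$. On $B$ the subbundles $F_\ell$ and $F_{\ell'}$ of $\Omega$ coincide,
so the map vanishes along $B$. We obtain
$$
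u:F_{\ell'}(B)\longrightarrow\Omega' .
$$
It is generically an isomorphism because $(\pi_\ell,\pi_{\ell'})$ is birational.
On $C_{ij}$, both $F_\ell$ and $F_{\ell'}$ contain the summand $\cO(1,0,0)$ of
(\ref{eqOC}). Hence $u|_{C_{ij}}$ is zero on the line subbundle $\cO(1,1,0)$ of
$F_{\ell'}(B)|_{C_{ij}}$. The divisor of $\det u$ is therefore $\sum C_{ij}+R$,
where $R$ is effective with class
$$
R=K_\cC+\hat B+\hat C-c_1(F_\ell)-c_1(F_{\ell'})-2B-\sum B_i-\sum C_{ij}.
$$

We average this class over $W$, as in \cite{CvG1}. A boundary divisor averages
to $\hat B/36$ and a cusp divisor to $\hat C/40$. By \ref{Y} and
(\ref{eqfibre}), the class $2c_1(F_\ell)$ is a sum of $20$ boundary divisors and
$40$ cusp divisors. Using (\ref{eqK}), the average of $R$ is
$$
\Big(\frac34-\frac{20}{36}-\frac{7}{36}\Big)\hat B+
\Big(\frac54-1-\frac{10}{40}\Big)\hat C=0 .
$$
Since $R$ and its conjugates are effective, $R=0$.

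So $\det u$ vanishes only on the $C_{ij}$, and to order one. It follows that $u$
has rank one at each point of $C_{ij}$, with kernel $\cO(1,1,0)$, and that its
cokernel there is a line bundle $L$ on $C_{ij}$. The kernel of $u|_{C_{ij}}$ is
$Tor_1(L,\cO_{C_{ij}})=L(-C_{ij})$, so $L=\cO(0,0,-1)$. The cokernel of $u^\vee$
is the dual of this kernel, which is the assertion about the $r_{ij}$. The other
four quotients follow from the definitions and from the normal bundles in Lemma
\ref{restrict}.
\qed

\subsection{}\label{Q}
Let $Q=F_{\ell'}^\vee/\cT_\ell$. It has a filtration with the three quotients of
(\ref{filt2}), and there is an exact sequence
\begin{equation}\label{eqQ}
0\longrightarrow\cT\longrightarrow F_\ell^\vee\oplus F_{\ell'}^\vee
\longrightarrow Q\longrightarrow0 .
\end{equation}
The two components of the first map agree on $B$. Hence the composition
$F_\ell^\vee\to Q\to p_6^*F^\vee$ is, up to sign, the restriction to $B$.

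\subsection{Lemma}\label{images}
For any line $m$ we have
$$
R\pi_{m*}\cT=0,\qquad R\pi_{m*}F_\ell^\vee=0\quad(\ell\neq m),\qquad
R\pi_{m*}A_t^{-1}=0\quad(m\notin t).
$$

\ts
The third formula follows from (\ref{eqskew}), since $t$ contains a line skew to
$m$ and $-A_i$ is acyclic. In the same way the second formula holds if $\ell$ is
skew to $m$.

By Lemma \ref{restrict} and (\ref{eqvan}), the functor $R\pi_{m*}$ is zero on
the sheaves $\cO_{B_i}(-H)$ and $\cO_{C_{ij}}(-1,-1,0)$, for any $m$. So
$R\pi_{m*}Q=R\pi_{m*}\,p_6^*F^\vee$.

Take $m=\ell$. Then \ref{Q} shows that
$R\pi_{\ell*}F_\ell^\vee\to R\pi_{\ell*}Q=F^\vee$ is an isomorphism. As
$R\pi_{\ell*}F_{\ell'}^\vee=0$, the sequence (\ref{eqQ}) gives
$R\pi_{\ell*}\cT=0$. This proves the first formula, $\ell$ being arbitrary.

Now let $m\neq\ell$ meet $\ell$, so that also $m\neq\ell'$. Then $\pi_m|_B$
factors through some $p_k$ with $k\neq6$, and $R\pi_{m*}Q=0$ by (\ref{eqvan}).
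The first formula and (\ref{eqQ}) give $R\pi_{m*}F_\ell^\vee=0$.
\qed

\section{The exceptional collection}

\subsection{}
We can now state the main result. If $\sigma$ is a subsystem of type $A_2$, and
thus a factor of a unique $s$, we write $\cO_{C_s}(-\eta_\sigma)$ for the
pull-back of $\cO_{\PP^1}(-1)$ from the corresponding factor of $C_s$.

\subsection{Theorem}\label{main}
The $271$ sheaves
$$
\cT,\quad\cO,\quad\{A_t\},\quad\{F_\ell\},\quad\Omega,\quad
\{\cO_{B_\alpha}\},\quad\{\cO_{C_s}(-\eta_\sigma)\},\quad\{\cO_{C_s}\}
$$
form a full exceptional collection on $\cC$. The group $W(E_6)$ permutes them.
Its orbits are the eight blocks shown, of lengths
$$
1,\quad1,\quad45,\quad27,\quad1,\quad36,\quad120,\quad40,
$$
and the sheaves in a block are mutually orthogonal.

\subsection{}
The statement on the orbits is clear from the definitions. In this section we
prove the orthogonality relations. The proof of the theorem is completed in
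\ref{exceptional} and \ref{full}.

\subsection{Proposition}\label{orth}
Let $E,E'$ be distinct sheaves in Theorem \ref{main}, with $E'$ in the same block
as $E$ or in a later one. Then $\RHom(E',E)=0$. All the sheaves other than $\cT$
and $\Omega$ are exceptional.

\ts
\emph{The bundles $\cO$, $A_t$, $F_\ell$.} They are exceptional by Lemma
\ref{lemY}, since $\pi_\ell^*$ is fully faithful. If $E'=F_\ell$, then $E$ is a
pull-back under some $\pi_m$ with $m\neq\ell$. If $E'=A_t$, then $E$ is a
pull-back under some $\pi_m$ with $m\notin t$. In both cases $\RHom(E',E)=0$ by
Lemma \ref{images} and the projection formula.

\emph{The bundles $\cT$ and $\Omega$.} If $E$ is a pull-back under some $\pi_m$,
then Lemma \ref{images} gives $\RHom(E,\cT)=\RHom(\Omega,E)=0$. By (\ref{eqQ})
it follows that
$$
\RHom(\Omega,\cT)=R\Gamma(\cT\otimes\cT)=R\Gamma(\cT\otimes Q)[-1].
$$
We check the three quotients of $Q$.

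First, on any boundary divisor,
\begin{equation}\label{eqacyc}
\Omega|_{B_\beta}(-H)\quad\text{and}\quad\cT|_{B_\beta}(-H)
\quad\text{are acyclic.}
\end{equation}
Indeed, by (\ref{eqOB}) and (\ref{eqvan}) we need only consider $\pm\psi_k-H$.
By (\ref{eqH}) these classes are $-\psi_k+\sum_j\Delta_{kj}$ and
$-3\psi_k+\sum_j\Delta_{kj}$. Their derived direct images on $\PP^3$ are
$\cO(-1)$ and $\cO(-3)$, which are acyclic.

Second, $\cT|_{C_{ij}}(-1,-1,0)$ is acyclic by (\ref{eqOC}).

Third, $\cT|_B\otimes p_6^*F^\vee$ is acyclic. To see this, use (\ref{eqOB})
with $k=5$ and (\ref{eqvan}). They give
\begin{equation}\label{eqTB}
Rp_{6*}(\cT|_B)=\cO_Y,
\end{equation}
and $F^\vee$ is acyclic. Hence $\RHom(\Omega,\cT)=0$.

\emph{A torsion sheaf and a bundle.} If $L$ is a line bundle on a smooth divisor
$Z$, with normal bundle $N_Z$, then for any object $E$
\begin{equation}\label{eqdual}
\RHom(L,E)=R\Gamma(Z,L^{-1}\otimes N_Z\otimes E|_Z)[-1],
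\end{equation}
where $E|_Z$ is the derived restriction. Let $E$ be one of the bundles in the
collection. For $Z=B_\alpha$ this vanishes by (\ref{eqacyc}) if $E$ is $\cT$ or
$\Omega$. The other bundles restrict to pull-backs under some $p_k$, and then it
vanishes by (\ref{eqvan}).

For $Z=C_s$, the bundle $L^{-1}\otimes N_Z$ has degree $-1$ on at least two
factors. The bundle $E|_Z$ is a sum of line bundles, each pulled back from a
single factor. So a degree $-1$ remains in every summand, and (\ref{eqdual})
vanishes.

\emph{Two torsion sheaves.} The normal bundles of $B_\alpha$ and $C_s$ are
acyclic, so line bundles on these divisors are exceptional objects on $\cC$.
Sheaves with disjoint supports are orthogonal.

If $\alpha\perp\beta$, then by (\ref{eqdual}) the complex
$\RHom(\cO_{B_\alpha},\cO_{B_\beta})$ computes the cohomology of $-H$ on the
blown up plane $B_\alpha\cap B_\beta$, which is zero. If $\alpha\in s$ and $L$
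is one of our four sheaves on $C_s$, then $L^{-1}\otimes N_{C_s}$ has degree
$-1$ on a factor of the quadric $C_s\cap B_\alpha$. So
$\RHom(L,\cO_{B_\alpha})=0$.

Finally, $\RHom(\cO_{C_s}(a),\cO_{C_s}(b))$ vanishes if $\cO(b-a)$ and
$\cO(b-a)\otimes N_{C_s}$ are acyclic. Up to the order of the factors, the cases
that we need are $b-a=(-1,0,0)$ and $b-a=(1,-1,0)$. Both have this property.
\qed

\section{Fullness}

\subsection{}
Let $\cA\subset D^b(\cC)$ be the thick subcategory generated by the $270$
sheaves in Theorem \ref{main} other than $\cT$. We write $X\equiv X'$ if $X$ and
$X'$ are isomorphic in the Verdier quotient $D^b(\cC)/\cA$. Our aim is to
express $\cT$ in this quotient in terms of the $36$ sheaves
$$
N_\alpha:=\cO_{B_\alpha}(B_\alpha)=\cO_{B_\alpha}(-H).
$$

By Lemma \ref{lemY}, $\cA$ contains $\pi_\ell^*D^b(Y)$ for all $\ell$. It also
contains every object on a cusp divisor which is pulled back from a single
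factor. In particular it contains the structure sheaves of the quadrics
$B_\alpha\cap C_s$.

\subsection{Lemma}\label{rel1}
Let $M\in D^b(Y)$ satisfy $\RHom(M,\cO)=0$. Then on any boundary divisor
$B_\alpha$, and for any $k$, the object $p_k^*M(-H)$ is in $\cA$. In particular
\begin{equation}\label{eqrel}
\cO_{B_\alpha}(-H+\Delta_{ij}+E_{ijk})\in\cA .
\end{equation}

\ts
By Lemma \ref{lemY} it suffices to consider $M=F$ and $M=A_i$. In (\ref{filt1})
the first and the last bundle are in $\cA$, and so are the last two quotients.
Hence $p_6^*F(-H)\in\cA$, and the other labels are similar.

Next let $\beta=\epsilon_i-\epsilon_k$, and let $\ell$ be a line which has
$\{\alpha,\beta\}$ as a pair. With the notation of (\ref{eqfibre}), consider
$$
\cO\supset\cO(-B_\beta)\supset\cO\big(-B_\beta-\textstyle\sum C_s\big)
\supset\pi_\ell^*\cO(-e).
$$
Both ends are in $\cA$, as are the quotients $\cO_{B_\beta}$ and
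$\oplus\cO_{C_s}(-B_\beta)$. So $\cA$ contains the last quotient, which is
$\cO_{B_\alpha}(-\Delta_{ik}-\sum_lE_{ikl})=A_{ik}(-H)$ by (\ref{eqH}).

For (\ref{eqrel}), take $M=\cO(e_{ij})$.
\qed

\subsection{Lemma}\label{rel2}
If $\beta$ lies in the third factor of $s$, then
$\cO_{C_s}(-1,-1,0)\equiv N_\beta[1]$.

\ts
Choose $\alpha$ in another factor of $s$, and a line $\ell$ which has
$\{\alpha,\beta\}$ as a pair, with curve $e$. The line bundle
$\pi_\ell^*\cO(e)$ is in $\cA$. Its restrictions to the four cusp divisors in
(\ref{eqfibre}) are in $\cA$ too, since each is pulled back from one factor.
Subtracting the three cusp divisors other than $C_s$, we get
$\cO(B_\alpha+B_\beta+C_s)\in\cA$.

The restriction of this bundle to $B_\alpha$ is of the form (\ref{eqrel}). Hence
$\cO(B_\beta+C_s)\in\cA$. The lemma follows, because the quotients of
$\cO\subset\cO(B_\beta)\subset\cO(B_\beta+C_s)$ are $N_\beta$ and
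$\cO_{C_s}(-1,-1,0)$.
\qed

\subsection{Proposition}\label{triangle}
There are roots $\beta_1,\ldots,\beta_4$ and $\alpha_1,\ldots,\alpha_5$, not
necessarily distinct, and a distinguished triangle in $D^b(\cC)/\cA$:
$$
\cT\longrightarrow\bigoplus_{j=1}^4N_{\beta_j}\longrightarrow
\bigoplus_{i=1}^5N_{\alpha_i}\longrightarrow\cT[1].
$$

\ts
We use the notation of \ref{skew}. Let $S=\{12,13,14,34,35,45\}$, and define a
vector bundle
$$
\cG:=\ker\Big(\bigoplus_{ij\in S}r_{ij}:\
F_{\ell'}^\vee\longrightarrow\bigoplus_{ij\in S}\cO_{C_{ij}}(-1,0,0)\Big).
$$
Clearly $\cG\in\cA$. We claim that also $\cG|_B\in\cA$.

As $B$ is transversal to the $C_{ij}$, the bundle $\cG|_B$ is the kernel of the
restricted map on $p_6^*F^\vee$. Its $ij$-component is obtained by pulling back
$F^\vee\to\Omega^1_{e_{ij}}(\log)^\vee$ and restricting to $E_{ij6}$. Consider
the dual of (\ref{eqF}):
$$
0\longrightarrow L_1^{-1}\longrightarrow F^\vee\longrightarrow
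A_1^{-1}\longrightarrow0 .
$$
A curve $e_{1j}$ is a section of $q_1$, so
$A_1|_{e_{1j}}=\Omega^1_{e_{1j}}(\log)$ inside $F|_{e_{1j}}$. Thus the
components $12,13,14$ factor through $A_1^{-1}$. A curve $e_{ij}$ with
$i,j\neq1$ is a component of a fibre of $q_1$, so $\Omega^1_{e_{ij}}(\log)$ maps
isomorphically to $L_1|_{e_{ij}}$. Thus the components $34,35,45$ are surjective
on $L_1^{-1}$. By the snake lemma there is an exact sequence
$0\to L'\to\cG|_B\to L''\to0$ with
$$
L'=-p_6^*L_1-E_{346}-E_{356}-E_{456},\qquad
L''=-A_{16}-E_{126}-E_{136}-E_{146}.
$$

By (\ref{eqH}) we have $L''=-H+\Delta_{16}+E_{156}$, which is in $\cA$ by
(\ref{eqrel}). For $L'$ we use $p_6^*L_1=\psi_1-\Delta_{16}$ and
$H=2\psi_1-\sum_j\Delta_{1j}$, and we name the three quadrics by the
complementary triples:
\begin{align*}
L'+H&=\psi_1-\Delta_{12}-\Delta_{13}-\Delta_{14}-\Delta_{15}
      -E_{125}-E_{124}-E_{123}\\
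    &=p_2^*(L_1-e_{13}-e_{14}-e_{15}).
\end{align*}
The line bundle $-L_1+e_{13}+e_{14}+e_{15}$ has the cohomology of
$\cO_{\PP^2}(-1)$, so it is acyclic. By Lemma \ref{rel1}, $L'\in\cA$. This
proves the claim, and therefore $\cG(-B)\in\cA$.

By Proposition \ref{key}, $\Omega'^\vee$ is contained in $\cG(-B)$. The quotient
is the sum of the four sheaves $\cO_{C_{ij}}(-1,-1,0)$ with $ij\notin S$. Hence
Lemma \ref{rel2} gives
$$
\Omega'^\vee\;\equiv\;\bigoplus_{ij\notin S}\cO_{C_{ij}}(-1,-1,0)[-1]
\;\equiv\;\bigoplus_{j=1}^4N_{\beta_j}.
$$
Moreover $\cT\equiv\cT_\ell$, since $\cT/\cT_\ell=F_\ell^\vee\in\cA$. The
triangle is the one defined by the first inclusion in (\ref{filt2}), with
$\alpha_i=\epsilon_i-\epsilon_6$.
\qed

\subsection{Proposition}\label{exceptional}
The bundles $\cT$ and $\Omega$ are exceptional.

\ts
By Proposition \ref{orth} the functor $\RHom(-,\cT)$ is zero on $\cA$, so we may
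apply it to the triangle. From (\ref{eqdual}) and (\ref{eqTB}) we get
$\RHom(N_\alpha,\cT)=R\Gamma(\cT|_{B_\alpha})[-1]=\CC[-1]$. Hence
$\Ext^i(\cT,\cT)=0$ for $i\geq2$, and there is an exact sequence
$$
0\longrightarrow\Hom(\cT,\cT)\longrightarrow\CC^5\longrightarrow\CC^4
\longrightarrow\Ext^1(\cT,\cT)\longrightarrow0 .
$$
As $\RHom(\cT,\cT)\cong\RHom(\Omega,\Omega)$, it remains to show that every
endomorphism $\phi$ of $\Omega$ is a scalar.

By (\ref{eqTB}), $\Hom(\Omega,\cO_{B_\alpha})$ is spanned by the residue
$\mathrm{res}_\alpha$. So
$\mathrm{res}_\alpha\circ\phi=\lambda_\alpha\mathrm{res}_\alpha$ for some
$\lambda_\alpha\in\CC$. On a cusp divisor, $\phi$ preserves the summand
$\cO(1,0,0)$ of (\ref{eqOC}), because this summand has no non-zero maps to the
others. It acts there by a scalar $\mu$. For the three roots $\alpha$ in the
first factor, $\mathrm{res}_\alpha$ is non-zero on this summand, and hence
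$\lambda_\alpha=\mu$.

Thus $\lambda_\alpha=\lambda_\beta$ whenever $\alpha,\beta$ span an $A_2$, and
all $\lambda_\alpha$ are equal to one number $\lambda$. Then $\phi-\lambda$ maps
$\Omega$ into $\Omega^1_\cC(\log\hat C)$. This sheaf has no non-zero sections:
$\cC$ is rational, and the classes of the cusp divisors are linearly independent
in $H^1(\Omega^1_\cC)$, as one sees by restricting them to each $C_s$. On the
other hand, $\Omega$ is generically generated by its sections, for instance by
the logarithmic derivatives of the four standard affine coordinates on
$\cM^m\subset\PP^2\times\PP^2$. Therefore $\phi=\lambda$.
\qed

\subsection{Proposition}\label{full}
The exceptional collection in Theorem \ref{main} is full.

\ts
Let $X\in D^b(\cC)$ be such that the functor $v=\RHom(X,-)$ vanishes on the
collection. We show that $X=0$. Since $W$ permutes the collection, we may replace
$X$ by $\oplus_{w\in W}w^*X$. Then the total dimension $d$ of the cohomology of
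$v(N_\alpha)$ does not depend on $\alpha$. As $v$ vanishes on $\cA$ and on $\cT$,
Proposition \ref{triangle} gives
$$
4d=5d .
$$
Thus $v(N_\alpha)=0$ for all $\alpha$.

By Lemmas \ref{lemY} and \ref{rel1}, $v$ now vanishes on $p_k^*M(-H)$ for every
$M\in D^b(Y)$, on each boundary divisor. By Lemma \ref{rel2} it vanishes on
$\cO_{C_s}(-1,-1,0)$, for each ordering of the factors. So it vanishes on all
objects on $C_s$ which are pulled back from two factors. For a quadric
$E=B_\alpha\cap C_s$, these include $\cO_E$, $\cO_E(-1,0)$, $\cO_E(0,-1)$ and
the structure sheaves of the lines on $E$.

Consider $\Delta=\Delta_{ij}\subset B_\alpha$. Let $h=H|_\Delta$, and let
$f_l=\Delta\cap E_{ijl}$ be the four exceptional curves. These are lines on the
quadrics, so $v(\cO_{f_l})=0$. Fix $k\neq i,j$ and put $E=E_{ijk}$. The functor
$v$ vanishes on both ends of each of the following chains of line bundles on
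$B_\alpha$:
\begin{gather*}
\cO\big(-\Delta-\textstyle\sum_lE_{ijl}\big)\subset
\cO\big(-\textstyle\sum_lE_{ijl}\big)\subset\cO,\\
\cO(-H-\Delta-E)\subset\cO(-H-E)\subset\cO(-H),\\
\cO(-H)\subset\cO(-H+\Delta)\subset\cO(-H+\Delta+E).
\end{gather*}
It also vanishes on the second quotient of each chain, which is a sum of sheaves
on quadrics from the list above. So it vanishes on the first quotients, which are
$$
\cO_\Delta\big(-\textstyle\sum_l f_l\big),\qquad
\cO_\Delta(-h-f_k),\qquad\cO_\Delta(-2h).
$$
Together with the $\cO_{f_l}$, these generate $D^b(\Delta)$. Hence $v(\cO_x)=0$
for all $x\in\Delta$, which means that the support of $X$ is disjoint from
$\Delta$.

Every cusp divisor contains such a point $x$. The Koszul resolution of $\cO_x$
on $C_s$ shows that $v$ vanishes on $\cO_{C_s}(-1,-1,-1)$ as well, and hence on
$D^b(C_s)$. So the support of $X$ is disjoint from $\hat C$.

The support of $X|_{B_\alpha}$ is now a complete subvariety of the affine
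variety $M_{0,6}$, so it is finite. The dual of $X|_{B_\alpha}$ then has finite
support, and its hypercohomology is $v(\cO_{B_\alpha})=0$. Hence
$X|_{B_\alpha}=0$. The support of $X$ thus lies in the affine variety $\cM^m$,
and the same argument with $v(\cO)=0$ gives $X=0$. This completes the proof of
Theorem \ref{main}.
\qed

\section{Applications}

\subsection{}\label{linear}
Each sheaf in the collection has a natural linearisation for its stabiliser in
$W$. This is obvious for the structure sheaves and for $\Omega$ and $\cT$. The
bundles $A_t$ and $F_\ell$ are subsheaves of $\Omega$, and
$\cO_{C_s}(-\eta_\sigma)$ is the pull-back of the logarithmic tangent bundle of
a factor of $C_s$. We use this to pass from $\cC$ to other moduli spaces of
cubic surfaces.

\subsection{Corollary}\label{K0}
The group $K_0(\cC)$ is a permutation lattice for $W(E_6)$. It has a basis which
consists of three invariant elements and of elements indexed by the lines, the
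double sixes, the tritangents, and the subsystems of types $A_2^3$ and $A_2$.

\ts
The classes of a full exceptional collection form a basis of $K_0$.
\qed

\subsection{Corollary}
For every subgroup $\Gamma\subset W(E_6)$, the stack $[\cC/\Gamma]$ has a full
exceptional collection of sheaves. In particular, the compactification
$[\cC/W(E_6)]$ of the moduli stack of smooth cubic surfaces has one of length
$189$.

\ts
Suppose that a finite group permutes the objects of a full exceptional
collection within blocks of mutually orthogonal objects, and that each object
$E$ is linearised for its stabiliser $\Gamma_E$. By a theorem of Elagin
\cite{E}, the objects $\mathrm{Ind}_{\Gamma_E}^\Gamma(E\otimes V)$ then form a
full exceptional collection on the quotient stack. Here $E$ runs over
representatives of the orbits and $V$ over the irreducible representations of
$\Gamma_E$. This applies by \ref{linear}.

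For $\Gamma=W$ the stabilisers are $W$ (three times), $W(F_4)$, $W(D_5)$,
$S_6\times S_2$, $S_3\times(S_3\wr S_2)$ and $S_3\wr S_3$. They have $25$, $25$,
$18$, $22$, $27$ and $22$ conjugacy classes respectively, and
$3\cdot25+25+18+22+27+22=189$.
\qed

\subsection{Stable pairs}
Let $\tilde\cC$ be the compactification of $\cM^m$ by stable pairs constructed
in \cite{HKT}. It is obtained from $\cC$ by blowing up the intersections of four,
then of three, and then of two of the divisors $B_\alpha$ (see also \cite{S2}).

\subsection{Corollary}
The variety $\tilde\cC$ has a full exceptional collection which is permuted by
$W(E_6)$.

\ts
In each of the three steps the centre is a $W$-invariant disjoint union of smooth
varieties. These are points, copies of $\PP^1$, and copies of $Y$ blown up in
three points. Each has a full exceptional collection which is permuted by its
stabiliser. For $\PP^1$ take $\cO,\cO(1)$. For the surfaces take the collection
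of Lemma \ref{lemY}, which is permuted by $\mathrm{Aut}(Y)=S_5$, and add the
structure sheaves of the three exceptional curves. The functors in the blow-up
formula \cite{O} commute with the group action, so the corollary follows from
Theorem \ref{main}.
\qed

\subsection{Twisted forms}
The variety $\cC$ is the closure of the image of $\cM^m$ under the cross ratios.
So $\cC$, the action of $W$, the maps $\pi_\ell$ and the components of the
boundary are defined over $\QQ$. Let $k$ be a field of characteristic zero and
let $\rho:\mathrm{Gal}(\bar k/k)\to W$ be a continuous homomorphism. The twist
$\cC^\rho$ compactifies the moduli space of cubic surfaces whose lines are
permuted according to $\rho$ (cf.\ \cite{EJ}). Let $\Lambda_1,\ldots,\Lambda_8$
be the \'etale $k$-algebras defined by $\rho$ and the eight orbits in Theorem
\ref{main}.

\subsection{Corollary}
There is a semiorthogonal decomposition
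$$
D^b(\cC^\rho)=\langle D^b(\Lambda_1),\ldots,D^b(\Lambda_8)\rangle,
$$
and hence $K_n(\cC^\rho)\cong\oplus_iK_n(\Lambda_i)$ for all $n\geq0$.

\ts
By \ref{linear}, the sum of the sheaves in the $i$-th block is a $W$-equivariant
sheaf defined over $\QQ$. It descends to a sheaf on $\cC^\rho$ with endomorphism
algebra $\Lambda_i$. As $\RHom$ commutes with extension of the ground field,
these eight sheaves are semiorthogonal and have no higher self-extensions, and
no non-zero object is orthogonal to all of them.
\qed

\subsection{Remark}
According to \cite{CvG1}, Theorem 2.4, the Chow groups of $\cC$ have ranks
$1,61,147,61,1$, and their $W$-invariant subgroups have ranks $1,2,2,2,1$. The
sums, $271$ and $8$, are the numbers of sheaves and of orbits in Theorem
\ref{main}. These ranks were not used in the proof, so they provide an
independent check. That theorem also gives the representations of $W$ on $A^1$
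and $A^3$. Subtracting them from Corollary \ref{K0}, one finds that
$A^2(\cC)_\QQ$ is the sum of the permutation representations on the $27$ lines
and on the $120$ subsystems of type $A_2$.

One can ask for a similar $W(E_7)$-invariant collection on the moduli space of
marked del Pezzo surfaces of degree two which is studied in \cite{HKT}. We do
not know whether there is one.

\end{document}
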